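\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\medskip}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cU{\mathcal U}
\def\cX{\mathcal X}

\title{\textbf{Persistence of invariant bundles over structurally stable diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a diffeomorphism of a closed manifold permute the fibres of a submersion. Assume that the induced map satisfies Axiom~A and the strong transversality condition, and that the fibres over its non-wandering set are normally hyperbolic. We prove that the bundle persists under small perturbations, in every dimension and every finite class of differentiability. This settles the case of bundles in a conjecture of Berger, which was known when the base is a surface. The new fibres come from the Schauder fixed point theorem, applied to a graph transform corrected by an operator of finite range. The proof also covers smooth foliations with non-compact leaves, and it gives a bi-H\"older leaf conjugacy.
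\end{abstract}

\section{Introduction}

\paraga Let $\pi:M\rightarrow B$ be a submersion between closed manifolds, and $f$ a diffeomorphism of $M$ which permutes the fibres, so that it induces a diffeomorphism $f_B$ of $B$. Informally, the bundle is \emph{persistent} if every diffeomorphism close to $f$ permutes, in the same way as $f$, the fibres of a nearby bundle. The new fibres have to be smooth, but they may be assembled only continuously.

In other words, up to a homeomorphism, all the perturbations of the skew product $f$ are still skew products over $f_B$. This is the property which turns an example built as a product into an open set of examples.

\paraga Two classical theorems give persistence. When the fibres are points, persistence is structural stability. After the work of Palis and Smale (\cite{PS70}), it was proved by Robbin (\cite{Rob71}), de Melo (\cite{dM73}) and Robinson (\cite{Rob76}) for the \emph{AS diffeomorphisms}, those which satisfy Axiom~A and the strong transversality condition. Ma\~n\'e showed that there are no other $C^1$-structurally stable diffeomorphisms (\cite{Man88}). Here hyperbolicity is required only on the non-wandering set.

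The second theorem allows leaves of any dimension, but requires hyperbolicity everywhere. A compact normally hyperbolic submanifold persists (\cite{Fen71}, \cite{HPS77}), and so does a compact normally hyperbolic lamination which is plaque-expansive, for instance a normally hyperbolic $C^1$-foliation (\cite{HPS77}, see also \cite{Ber10}).

In \cite{Ber07}, Berger conjectured a common generalisation: a lamination should persist as soon as it satisfies Axiom~A and strong transversality in the normal direction. He proved this for bundles whose base is a surface (\cite{Ber07}, \cite{Ber09}). His proof combines his theory of stratifications of laminations with the compatible invariant laminations that de Melo built for surface diffeomorphisms. To our knowledge, the problem has remained open for bases of dimension three or more, even for the product of a general AS diffeomorphism with the identity of a closed manifold.

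\paraga We prove the conjecture for bundles over any base, in the $C^r$-topology for every integer $r\geq1$. This follows from a theorem on laminations whose leaves need not be compact, but which are transversally of class $C^1$. We do not treat laminations without transverse regularity.

Our starting point is an idea of Berger and Bounemoura (\cite{BB13}). They obtain an invariant submanifold by letting the graph transform act on a compact convex set of Lipschitz sections and applying Schauder's theorem, so that neither contraction nor uniqueness is needed. This suits our problem, in which the invariant bundle is far from unique. However, the graph transform itself is of no direct use here, because there is no global splitting into stable and unstable directions.

We correct it by means of a right inverse of the linearised equation, as Robbin did in \cite{Rob71}. Robbin's inverse is an infinite series along the orbits of $f$. For leaves of positive dimension, the series has to be taken along the orbits of an unknown map, which drift away from those of $f$ inside the leaves. We use instead an approximate inverse which involves only boundedly many iterates and has smooth coefficients. The corrected transform is then a local expression, and it preserves a compact convex set of sections, Lipschitz along the leaves and H\"older across them. The estimate which proves this also shows that the new leaves are pairwise disjoint. This last argument is a quantitative form of Robbin's proof of injectivity.

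Section~\ref{s2} contains the statement for bundles, and section~\ref{s3} the statement for laminations, with some examples. Both are proved in section~\ref{s4}.

\section{Bundles over AS diffeomorphisms}\label{s2}

\paraga Throughout, $M$ is a closed smooth Riemannian manifold and $r\geq1$ is an integer. A $d$-dimensional \emph{$C^r$-lamination} $\cL$ of a compact set $L\subseteq M$ is a partition of $L$ into connected leaves, with the following local model. The set $L$ is covered by charts $\phi:\R^d\times T\rightarrow L$, which are homeomorphisms onto open subsets of $L$. Each $\phi(\cdot,t)$ is a $C^r$-embedding onto an open piece of a leaf, called a \emph{plaque}, and it depends continuously on $t$ in the $C^r$-topology.

A map defined on $L$ is \emph{leafwise $C^r$} if, in these charts, its derivatives of order at most $r$ along $\R^d$ exist and are continuous on $\R^d\times T$. Locally uniform convergence of these derivatives defines the topology of the space $C^r(\cL,M)$ of such maps. An \emph{embedding} is an injective $h\in C^r(\cL,M)$ which is an immersion on each leaf. It carries $\cL$ to a $C^r$-lamination of $h(L)$. A diffeomorphism $f\in\mathrm{Diff}^r(M)$ \emph{preserves} $\cL$ if $f(L)=L$ and $f$ sends charts to charts.

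\begin{definition}\label{defpers}
A lamination $\cL$ preserved by $f$ is $C^r$-persistent if, for every $\varepsilon>0$ and every neighbourhood $\mathcal V$ of the inclusion in $C^r(\cL,M)$, there is a neighbourhood $\cU$ of $f$ in $\mathrm{Diff}^r(M)$ with the following property. For each $g\in\cU$, there are an embedding $h\in\mathcal V$ and a homeomorphism $F$ of $L$ such that
\[ g\circ h=h\circ F, \]
and $F(x)$ lies on the leaf of $f(x)$, at leafwise distance less than $\varepsilon$ from it, for all $x\in L$.
\end{definition}

The map $h$ is called a \emph{leaf conjugacy}. To measure the dynamics along the leaves, we put
\[ w_k(x)=\max\big(1,\|Df^k_{|T_x\cL}\|\big)^r, \quad k\in\Z,\; x\in L. \]
These weights satisfy
\begin{equation}\label{sub}
w_{k+l}(x)\leq w_k(x)\,w_l(f^kx).
\end{equation}

\begin{definition}
The diffeomorphism $f$ is $r$-normally hyperbolic on a compact invariant set $\Lambda\subseteq L$ if there are a continuous invariant splitting $TM_{|\Lambda}=E^s\oplus T\cL\oplus E^u$ and an integer $n\geq1$ such that, for all $x\in\Lambda$,
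\begin{equation}\label{nh}
\|Df^n_{|E^s_x}\|\,w_{-n}(f^nx)\leq\tfrac12, \qquad \|Df^{-n}_{|E^u_x}\|\,w_{n}(f^{-n}x)\leq\tfrac12 .
\end{equation}
\end{definition}

The dimensions of $E^s$ and $E^u$ are only locally constant. By~(\ref{sub}), the left-hand sides in~(\ref{nh}) decay exponentially along the multiples of $n$, so the choice of the metric is irrelevant.

\paraga Recall that a diffeomorphism $f_B$ of a closed manifold $B$ satisfies \emph{Axiom~A} if its non-wandering set $\Omega(f_B)$ is hyperbolic and is the closure of the periodic points. Every $b\in B$ then belongs to a stable manifold $W^s(c)$ and to an unstable manifold $W^u(c')$, with $c,c'\in\Omega(f_B)$ (see \cite{Shu87}). The \emph{strong transversality condition} asks that $T_bB=T_bW^s(c)+T_bW^u(c')$ for all $b$. Our main result is the following.

\begin{theorem}\label{thmbundle}
Let $\pi:M\rightarrow B$ be a $C^r$-submersion with connected fibres onto a closed manifold, and let $f\in\mathrm{Diff}^r(M)$ and $f_B\in\mathrm{Diff}^r(B)$ satisfy $\pi\circ f=f_B\circ\pi$. Assume that $f_B$ is AS and that $f$ is $r$-normally hyperbolic on $\pi^{-1}(\Omega(f_B))$. Then the lamination of $M$ by the fibres of $\pi$ is $C^r$-persistent. Moreover, the leaf conjugacy $h$ can be chosen to be a bi-H\"older homeomorphism of $M$, and $\pi_g=\pi\circ h^{-1}$ satisfies $\pi_g\circ g=f_B\circ\pi_g$.
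\end{theorem}

For $\dim B=2$ and $r=1$, the persistence is Berger's theorem. Connectedness of the fibres is no restriction, since the space of their components is a finite cover of $B$.

For a product with the identity, the weights are equal to $1$ and normal hyperbolicity follows from Axiom~A. Hence:

\begin{corollary}
Let $f_B\in\mathrm{Diff}^r(B)$ be AS and let $Y$ be a closed connected manifold. Every diffeomorphism of $B\times Y$ which is $C^r$-close enough to $f_B\times\mathrm{id}$ is topologically conjugate to a skew product $(b,y)\mapsto(f_B(b),F_b(y))$, where $F_b\in\mathrm{Diff}^r(Y)$ depends continuously on $b$.
\end{corollary}

\paraga There is no uniqueness in Theorem~\ref{thmbundle}, even for $g=f$. Take for $B$ and $Y$ two circles, and for $f_B$ a north-south map with hyperbolic poles. Deform the fibres slightly inside a fundamental annulus of $f_B\times\mathrm{id}$, and spread the deformation by the dynamics. The new circles converge in the $C^r$-topology to the two polar fibres, so they form another invariant bundle. The graph transform thus has an infinite-dimensional family of fixed points.

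\section{Normally AS laminations}\label{s3}

The proof of Theorem~\ref{thmbundle} uses neither the compactness of the fibres nor the existence of a base. We now isolate what it does use.

\paraga A lamination $\cL$ is \emph{transversally smooth} if every point of $L$ has an open neighbourhood $O$ in $M$ and a $C^1$-submersion $\sigma:O\rightarrow\R^{\dim M-d}$ such that the level sets of $\sigma$ which meet $L$ are plaques. Any compact union of leaves of a $C^1$-foliation has this property.

Let $f$ preserve $\cL$. Its derivative acts on the normal bundle $N=TM_{|L}/T\cL$. We denote by $S_x$ (respectively $U_x$) the space of vectors of $N_x$ whose forward (respectively backward) orbit is bounded.

\begin{definition}
The diffeomorphism $f$ is $r$-normally AS at $\cL$ if it is $r$-normally hyperbolic on the non-wandering set $\Omega$ of $f_{|L}$, and if
\begin{equation}\label{trans}
N_x=S_x+U_x \quad\text{for all } x\in L.
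\end{equation}
\end{definition}

The sum in~(\ref{trans}) need not be direct, and $S_x$, $U_x$ need not depend continuously on $x$. When the leaves are points, this is the infinitesimal form of strong transversality studied by Ma\~n\'e in \cite{Man77}. Note that $\Omega$ is not assumed to be locally maximal, nor to be a union of leaves.

\paraga The general statement reads as follows.

\begin{theorem}\label{thmlam}
Let $\cL$ be a transversally smooth $C^r$-lamination of a compact set $L\subseteq M$, preserved by $f\in\mathrm{Diff}^r(M)$. If $f$ is $r$-normally AS at $\cL$, then $\cL$ is $C^r$-persistent. Moreover, one can choose $h$ bi-H\"older and $F^{\pm1}$ leafwise $C^r$. If $L=M$, then $h(M)=M$.
\end{theorem}

\paraga Here are three situations, other than bundles, to which it applies.

Let $(\varphi_t)$ be the flow of a non-singular $C^r$-vector field which satisfies Axiom~A and strong transversality. Let $\cL$ be the orbit foliation and $f=\varphi_1$. The weights are bounded, since the vector field is invariant, and so $f$ is $r$-normally AS. Therefore every diffeomorphism $C^r$-close to $\varphi_1$ is topologically conjugate to a map $x\mapsto\varphi_{t(x)}(x)$, with $t$ continuous and close to $1$. For Anosov flows this is in \cite{HPS77}. A statement of the same kind for numerical schemes with small step is due to Li (\cite{Li97}).

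When the leaves are points, Theorem~\ref{thmlam} gives the persistence of any compact invariant set which has a hyperbolic non-wandering set and satisfies~(\ref{trans}). For $L=M$ and $r=1$, one recovers the theorem of Robbin and Robinson, which is not used in the proof.

Finally, suppose that $f$ is normally hyperbolic on the whole of a $C^1$-foliation. Persistence is then classical, and Theorem~\ref{thmlam} adds that there is a bi-H\"older leaf conjugacy. Pugh, Shub and Wilkinson proved this in \cite{PSW12} when the centre-stable and centre-unstable bundles are $C^1$, and for dynamically coherent laminations with uniformly compact leaves. Neither assumption is needed here.

\paraga Two points are left open. The first is Berger's conjecture for laminations which are only transversally continuous, since our proof of injectivity relies on transverse smoothness. The second is the converse of Theorem~\ref{thmbundle}, which is suggested by \cite{Man78} and \cite{Man88}.

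\begin{question}
If the fibres of a submersion form a $C^1$-persistent lamination for $f$, must $f$ be $1$-normally AS?
\end{question}

\section{Proof of Theorem~\ref{thmbundle} and Theorem~\ref{thmlam}}\label{s4}

We begin with three lemmas, under the assumptions of Theorem~\ref{thmlam}. Then we prove this theorem and deduce Theorem~\ref{thmbundle} from it.

\paraga As in \cite{BB13}, existence will come from the following result (see \cite{GD03}).

\begin{theorem}[Schauder]\label{schauder}
Every continuous map from a non-empty compact convex subset of a Banach space into itself has a fixed point.
\end{theorem}

\paraga We embed $M$ in some $\R^m$ and use the Euclidean norm. We extend $f$, $f^{-1}$ and the perturbations $g$ to a tubular neighbourhood of $M$, by composing them with the nearest point retraction. The extensions take their values in $M$, and for $x\in M$ the linear map $Df_x:\R^m\rightarrow\R^m$ vanishes on $(T_xM)^\perp$. For $x\in L$, let $\cL_x$ be the ball of a fixed small radius around $x$ in its leaf.

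Choose a smooth field $V$ of $(m-d)$-planes on a neighbourhood of $L$ in $\R^m$. We take it so close to $(T\cL)^\perp$ on $L$ that the projection $q_x$ onto $V_x$ along $T_x\cL$ is defined and satisfies
\begin{equation}\label{proj}
\|1-q_x\|^r\leq2 .
\end{equation}
For $x\in L$ and $y\in\R^m$ near $x$, let $p_x(y)$ be the unique point $p\in\cL_x$ near $x$ such that $y-p\in V_p$. By the implicit function theorem, $p_x$ is a $C^r$-retraction onto the plaque, defined on a ball of uniform radius, and it depends continuously on $x$ in the $C^r$-topology. It does not change when $x$ moves a little along its leaf, and $Dp_x(x)=1-q_x$. For $x\in L$, $v\in\R^m$ small and $g$ close to $f$, we put
\[ P_g(x,v)=p_{f(x)}\big(g(x+v)\big), \qquad \Gamma_g(x,v)=g(x+v)-P_g(x,v), \qquad A_x=q_{f(x)}Df_x . \]
These describe the usual graph transform: $g$ sends the point with displacement $v$ over $x$ to the point with displacement $\Gamma_g(x,v)$ over $P_g(x,v)$. Note that $\Gamma_f(x,0)=0$.

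\begin{lemma}\label{lemlin}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $x,x',z\in L$, if $|x-z|$, $|x'-z|$, $|v|$, $|v'|$ are less than $\delta$, and if $g$ is $\delta$-close to $f$ in the $C^1$-topology, then
\[ |\Gamma_g(x,v)-\Gamma_g(x',v')-A_z(v-v')|\leq\varepsilon\big(|x-x'|+|v-v'|\big). \]
\end{lemma}

The point is that $x$ and $x'$ may lie on different leaves.

\begin{proof}
Adding local equations of $M$ to the submersions given by transverse smoothness, we see that the plaques are locally level sets of a $C^1$-submersion $\sigma$ from an open set of $\R^m$ to $\R^{m-d}$. Then $p=p_x(y)$ is the solution of
\[ \sigma(p)=\sigma(x), \qquad y-p\in V_p. \]
These equations make sense for $x\notin L$. So by the implicit function theorem, $(x,y)\mapsto p_x(y)$ extends to a $C^1$-map near any point $(z,z)$ with $z\in L$. At such a point, its derivative is determined by $\dot p-\dot x\in T_z\cL$ and $\dot y-\dot p\in V_z$, that is by $\dot y-\dot p=q_z(\dot y-\dot x)$.

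Hence $\Gamma_g$ extends locally to a $C^1$-map on an open set of $\R^m\times\R^m$, which depends continuously on $g$ in the $C^1$-topology. The derivative of $\Gamma_f$ at $(z,0)$ is
\[ (\dot x,\dot v)\mapsto q_{f(z)}\big(Df_z(\dot x+\dot v)-Df_z\dot x\big)=A_z\dot v. \]
The lemma follows from the mean value inequality and the compactness of $L$.
\end{proof}

\paraga We turn to the linearised problem. We identify $N_x$ with $V_x\cap T_xM$. Then $\R^m=N_x\oplus\ker A_x$, the map $A_x$ takes its values in $N_{f(x)}$, and its restriction to $N_x$ is the action of $Df$ on the normal bundle. The inverse action is the restriction of $\bar A_x=q_{f^{-1}(x)}D(f^{-1})_x$. We write $A^k_x$ and $\bar A^k_x$ for the products of $k$ such maps along the forward and the backward orbit of $x$.

\begin{lemma}\label{lemrate}
Let $x\in L$. As $k\rightarrow+\infty$, we have $|A^k_xe|\,w_{-k}(f^kx)\rightarrow0$ for $e\in S_x$, and $|\bar A^k_xe|\,w_{k}(f^{-k}x)\rightarrow0$ for $e\in U_x$.
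\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $e\in S_x\setminus\{0\}$. Let $N^s$ and $N^u$ be the images of $E^s$ and $E^u$ in $N_{|\Omega}$. By~(\ref{sub}) and~(\ref{nh}), there is $n$ such that, for $z\in\Omega$, the map $A^n_z$ expands $N^u_z$ by a factor at least $4$ and
\begin{equation}\label{quarter}
\|A^n_{z|N^s_z}\|\,w_{-n}(f^nz)\leq\tfrac14 .
\end{equation}
Extend the splitting $N^s\oplus N^u$ continuously to a neighbourhood of $\Omega$ in $L$, and let $0<\varepsilon<1$. Close enough to $\Omega$, the map $A^n$ preserves the cone field $\{|e^u|\geq\varepsilon|e^s|\}$ and at least doubles $|e^u|$ on it. The orbit of $x$ converges to $\Omega$ and the vectors $e_k=A^k_xe$ are non-zero and bounded. So they lie outside these cones for all large $k$.

As $\varepsilon$ is arbitrary, the angle between $e_k$ and $N^s$ tends to zero. By~(\ref{quarter}), we get $|e_{k+n}|\,w_{-n}(f^{k+n}x)\leq\frac12|e_k|$ for large $k$. By~(\ref{sub}), the numbers $b_k=|e_k|\,w_{-k}(f^kx)$ then satisfy $b_{k+n}\leq\frac12b_k$.
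\end{proof}

An \emph{operator of finite range} is a family $H=(H_k)_{k\in\Z}$ of continuous $m\times m$ matrix functions on $L$, only finitely many of which are non-zero. It acts on maps $\eta:L\rightarrow\R^m$ by
\[ (H\eta)(x)=\sum_kH_k(x)\,\eta(f^kx), \]
and the product is defined accordingly by $(HH')_n(x)=\sum_{k+l=n}H_k(x)H'_l(f^kx)$. Multiplication by a matrix function is such an operator, and so are
\[ (\cA\eta)(x)=A_{f^{-1}x}\,\eta(f^{-1}x), \qquad (\bar\cA\eta)(x)=\bar A_{fx}\,\eta(fx). \]
We use two norms:
\[ \|H\|_{\mathrm{row}}=\sup_{x\in L}\sum_k\|H_k(x)\|\,w_k(x), \qquad \|H\|_{\mathrm{col}}=\sup_{x\in L}\sum_k\|H_k(f^{-k}x)\|\,w_k(f^{-k}x). \]
Both are submultiplicative, by~(\ref{sub}).

\begin{lemma}\label{leminv}
There is an operator of finite range $G$, whose coefficients are restrictions of smooth functions on $\R^m$, such that $E=1-(1-\cA)G$ satisfies $\|E\|_{\mathrm{row}}\leq\frac18$.
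\end{lemma}

\begin{proof}
Let $z\in L$. By~(\ref{trans}), there is a linear map $Q:\R^m\rightarrow U_z$ such that $1-Q$ takes its values in $S_z\oplus\ker A_z$. Extend it to a continuous family $Q(x):\R^m\rightarrow N_x$. By Lemma~\ref{lemrate}, there is $n\geq1$ such that
\begin{equation}\label{local}
\|A^n_x(1-Q(x))\|\,w_{-n}(f^nx)+\|\bar A^n_xQ(x)\|\,w_n(f^{-n}x)<\tfrac12
\end{equation}
for $x=z$, and hence for $x$ near $z$. Cover $L$ by finitely many such neighbourhoods, with data $(Q_i,n_i)$, and take a subordinate partition of unity $(\chi_i)$. Put
\[ G^0=\sum_i\Big(\sum_{k=0}^{n_i-1}\cA^k(1-Q_i)-\sum_{k=1}^{n_i}\bar\cA^kQ_i\Big)\chi_i . \]
Since $A\bar A$ is the identity on $N$, the sums telescope:
\[ (1-\cA)G^0=1-E^0, \qquad E^0=\sum_i\big(\cA^{n_i}(1-Q_i)+\bar\cA^{n_i}Q_i\big)\chi_i . \]
Inequality~(\ref{local}) gives $\|E^0\|_{\mathrm{col}}\leq\frac12$.

To pass to the other norm, let $n=\max n_i$. The operator $(E^0)^l$ has at most $2ln+1$ non-zero coefficients, and each of them contributes at most $\|(E^0)^l\|_{\mathrm{col}}\leq2^{-l}$ to the row norm. So $\|(E^0)^l\|_{\mathrm{row}}\leq\frac1{16}$ for $l$ large. The operator $G^1=G^0\big(1+E^0+\dots+(E^0)^{l-1}\big)$ satisfies $(1-\cA)G^1=1-(E^0)^l$. We obtain $G$ by replacing the non-zero coefficients of $G^1$ by close enough smooth approximations.
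\end{proof}

\paraga \begin{proof}[Proof of Theorem~\ref{thmlam}]
There are five steps. The first defines the corrected graph transform. The next two show that it preserves bounds on a section and on its derivatives. The fourth produces a fixed point, and the last shows that the resulting leaves are disjoint.

\step{Step 1: the transform.}

Fix $G$ and $E$ as in Lemma~\ref{leminv}, and $R\geq1$ such that $G_k=0$ for $|k|\geq R$. The coefficients of $E$ are
\begin{equation}\label{Ek}
E_k(x)=\delta_{k,0}-G_k(x)+A_{f^{-1}x}\,G_{k+1}(f^{-1}x),
\end{equation}
and they vanish for $|k|>R$. From now on, sums and maxima over $k$ run over $|k|\leq R$.

The unknown is a pair $\xi=(\eta,v):L\rightarrow\R^m\times\R^m$. The leaf conjugacy will be $x\mapsto x+v(x)$, and $\eta$ is auxiliary. We give $\R^m\times\R^m$ the norm $|\xi|=|\eta|+\kappa|v|$, where $0<\kappa<1$ is so small that the linear maps $Z_k(x)(\eta,v)=(E_k(x)\eta,G_k(x)\eta)$ satisfy
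\begin{equation}\label{Z}
\sum_k\|Z_k(x)\|\,w_k(x)\leq\tfrac14, \quad x\in L.
\end{equation}

For $\xi\in C^r(\cL,\R^{2m})$, let $j\xi(x)$ be the list of the derivatives of orders $1,\dots,r$ of $\xi\circ p_x$ at $x$. It belongs to the space $J$ of lists $j=(j^1,\dots,j^r)$, where $j^s$ is a symmetric $s$-linear map from $\R^m$ to $\R^{2m}$. We put $\|j\|=\max_s\theta^{s-1}|j^s|$, for some $0<\theta<1$. Then $\sup|\xi|+\sup\|j\xi\|$ is a complete norm which defines the topology of $C^r(\cL,\R^{2m})$.

For $x,x'\in L$ and some $0<\alpha<1$, we put
\[ \tau(x,x')=\mathrm{dist}(x',\cL_x), \qquad \rho(x,x')=|x-x'|+\tau(x,x')^\alpha . \]
Given $\ell,a>0$, let $K_0$ be the set of $\xi\in C^r(\cL,\R^{2m})$ such that, for all $x,x'\in L$,
\begin{equation}\label{K0}
|\xi(x)|\leq a, \qquad |\xi(x)-\xi(x')|\leq\ell\,\rho(x,x'), \qquad \|j\xi(x)\|\leq\ell .
\end{equation}

We will choose $\theta$, $\alpha$, $\ell$, $a$ and the neighbourhood $\cU$ of $f$ in this order, each small in terms of the previous ones. The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $\alpha,\ell,a,g$ and $\xi$. The symbol $o(1)$ denotes a quantity which tends to zero as $a\rightarrow0$ and $g\rightarrow f$, with $\theta,\alpha,\ell$ fixed, uniformly in $\xi\in K_0$ and in the points involved.

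For $\xi=(\eta,v)\in K_0$, define $F:L\rightarrow L$ by
\[ F(x)=P_g(x,v(x)). \]
The map $f^{-1}\circ F$ is leafwise $C^r$ and moves each point by $o(1)$ along its leaf. On plaques of a fixed size, it is $(C\ell+o(1))$-close to the identity in the $C^1$-topology. So it is injective on each leaf, since two points with the same image lie in a common plaque. It is onto each leaf by the inverse function theorem. As $L$ is compact, $F$ is a homeomorphism. Its inverse is leafwise $C^r$, and $F^{\pm1}$ is uniformly $o(1)$-close to $f^{\pm1}$.

Write $x_k=F^k(x)$. The transform $\cG(\xi)=\hat\xi=(\hat\eta,\hat v)$ is defined by
\begin{equation}\label{transform}
\hat v(x)=\sum_kG_k(x)\,\eta(x_k), \qquad \hat\eta(x)=\eta(x)-\hat v(x)+\Gamma_g\big(x_{-1},\hat v(x_{-1})\big).
\end{equation}
Since $|\hat v|\leq Ca$, this makes sense, and $\hat\xi$ is leafwise $C^r$.

Suppose that $\cG(\xi)=\xi$, and let $h(x)=x+v(x)$. Then
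\[ v(x)=\Gamma_g(x_{-1},v(x_{-1}))=g(h(x_{-1}))-F(x_{-1})=g(h(x_{-1}))-x. \]
Thus a fixed point gives a solution of
\begin{equation}\label{conj}
g\circ h=h\circ F.
\end{equation}
In particular $h(L)\subseteq M$, because $g$ takes its values in $M$.

\step{Step 2: bounds on the values.}

Let $\xi\in K_0$. Lemma~\ref{lemlin} and~(\ref{Ek}) give
\[ \Big|\hat\xi(x)-\sum_kZ_k(x)\xi(x_k)\Big|\leq o(1)\,a+\sup_L|\Gamma_g(\cdot,0)|. \]
The last term tends to zero as $g\rightarrow f$. So by~(\ref{Z}), we have $|\hat\xi|\leq a$ if $a$, and then $\cU$, are small enough.

Call a pair $x,x'\in L$ \emph{close} if $|x-x'|\leq\sqrt a$. For the other pairs, $\hat\xi$ satisfies the second inequality of~(\ref{K0}) as soon as $2a\leq\ell\sqrt a$. For a close pair, put
\[ \Delta_k=x_k-x'_k, \quad d_k=|\xi(x_k)-\xi(x'_k)|, \quad \tau_k=\tau(x_k,x'_k), \quad \rho_k=\rho(x_k,x'_k). \]
For $|k|\leq R$, both $x_k$ and $x'_k$ are $o(1)$-close to $f^k(x)$. We subtract the formulas~(\ref{transform}) at $x$ and at $x'$. The $G_k$ are smooth and $|\eta|\leq a$, so their variation contributes $O(a)(|\Delta_0|+|\Delta_{-1}|)$. The variation of $\Gamma_g$ is given by Lemma~\ref{lemlin} with $z=f^{-1}(x)$. By~(\ref{Ek}), the main terms add up to $\sum_kZ_k(x)(\xi(x_k)-\xi(x'_k))$, and we obtain the basic estimate
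\begin{equation}\label{basic}
|\hat\xi(x)-\hat\xi(x')|\leq\sum_k\|Z_k(x)\|\,d_k+o(1)\sum_k\big(|\Delta_k|+d_k\big).
\end{equation}

We claim that every close pair satisfies
\begin{equation}\label{rho}
\rho_k\leq2\,w_k(x)\,\rho_0, \quad |k|\leq R.
\end{equation}
We first consider the transverse part. For nearby points $y,y'\in L$, the number $\tau(y,y')$ is comparable to $|\sigma(y)-\sigma(y')|$, where $\sigma$ is one of finitely many local submersions defining the plaques. So it changes by a bounded factor when $y$ and $y'$ slide a little along their leaves. It also changes by a bounded factor under $f^{\pm1}$, which are Lipschitz and preserve $\cL$. Hence $C^{-1}\tau_0\leq\tau_k\leq C\tau_0$. We fix $\alpha$ so small that this implies
\begin{equation}\label{tau}
\tau_k^\alpha\leq\tfrac32\,\tau_0^\alpha, \quad |k|\leq R.
\end{equation}

Next, $P_g(x,v)=g(x+v)-\Gamma_g(x,v)$ and $|v(x_k)-v(x'_k)|\leq\ell\rho_k/\kappa$. So for $-R\leq k<R$, Lemma~\ref{lemlin} gives the first of the relations
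\[ \Delta_{k+1}=Df_{f^kx}\,\Delta_k+O(\ell\rho_k), \qquad \Delta_k=D(f^{-1})_{f^{k+1}x}\,\Delta_{k+1}+O(\ell\rho_k). \]
The second follows from the first, because $\Delta_k$ is a short chord of $M$, and so lies within $o(1)|\Delta_k|$ of $T_{f^kx}M$. These relations give $\rho_{k+1}\leq C\rho_k$ and $\rho_k\leq C\rho_{k+1}+C\ell\rho_k$. For $\ell$ small, it follows that $\rho_k\leq C\rho_0$, and then that
\[ \Delta_k=D(f^k)_x\,\Delta_0+O(\ell\rho_0), \quad |k|\leq R. \]
The component of $\Delta_0$ orthogonal to $T_x\cL$ has norm at most $\tau_0+o(1)|\Delta_0|$. This is $o(1)\rho_0$, since $\tau_0\leq\sqrt a$ and $\alpha<1$. Therefore
\[ |\Delta_k|\leq w_k(x)\,|\Delta_0|+(C\ell+o(1))\,\rho_0 . \]
Together with~(\ref{tau}), this proves~(\ref{rho}) once $C\ell+o(1)\leq\frac12$.

Now $d_k\leq\ell\rho_k$. By~(\ref{Z}), (\ref{basic}) and~(\ref{rho}),
\[ |\hat\xi(x)-\hat\xi(x')|\leq\tfrac12\ell\rho_0+o(1)\rho_0\leq\ell\rho_0 . \]
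So $\hat\xi$ satisfies the first two inequalities of~(\ref{K0}).

\step{Step 3: bounds on the derivatives.}

Let $\cX_g$ be the compact set of strings $X=(x_k,\xi_k)_{|k|\leq R}$ such that $x_k\in L$, $\xi_k=(\eta_k,v_k)$ has norm at most $a$, and $x_{k+1}=P_g(x_k,v_k)$ for $-R\leq k<R$. Each $\xi\in K_0$ and $x\in L$ give such a string $X(x)=(x_k,\xi(x_k))_k$. Every string is $o(1)$-close to an \emph{unperturbed} one, that is to some $(f^kx,0)_k$.

Take $X\in\cX_g$, and $\mathbf j=(j_k)_k\in J^{2R+1}$ with $\|\mathbf j\|=\max_k\|j_k\|$ small. For each $k$, consider the polynomial of degree at most $r$ with value $\xi_k$ and derivatives $j_k$ at $x_k$, and restrict it to the plaque of $x_k$. Using these germs in place of $\xi$, the formula for $F$ defines germs of $C^r$-diffeomorphisms from the plaque at $x_k$ to the plaque at $x_{k+1}$. Then~(\ref{transform}) defines a germ $\hat\xi$ on the plaque at $x_0$. We denote $j\hat\xi(x_0)$ by $\Psi_g(X,\mathbf j)$. For $\xi\in K_0$, we have by construction
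\begin{equation}\label{jet}
j\hat\xi(x)=\Psi_g\big(X(x),(j\xi(x_k))_k\big).
\end{equation}
We apply, in charts of $\cL$, the rules for differentiating compositions and inverses. They show that $\Psi_g(X,\mathbf j)$ is a rational function of $\mathbf j$, without pole near $0$, whose coefficients depend continuously on $X$ and on $g\in\mathrm{Diff}^r(M)$. Moreover, its component of order $s$ involves only the components of order at most $s$ of $\mathbf j$.

Let $g=f$ and let $X=(f^kx,0)_k$ be unperturbed. Then $\Psi_f(X,0)=0$, and the derivative $\partial_{\mathbf j}\Psi_f(X,0)$ is block triangular with respect to the order. To find the diagonal block of order $s$, let each $j_k$ have a single non-zero component, equal to $t j_k^s$, with $t$ small. The germs of $\xi$ then vanish to order $s$, and the first derivatives of the germs of $F$ differ from those of $f$ by $O(t)$. By Lemma~\ref{lemlin}, $\Gamma_f(y,v)=A_{f^{-1}x}v+o(|v|)$ as $(y,v)\rightarrow(f^{-1}x,0)$. So by~(\ref{Ek}) and~(\ref{transform}), the derivative of order $s$ of $\hat\xi\circ p_x$ at $x$ is
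\[ t\sum_kZ_k(x)\circ j^s_k\circ\big(D(f^k)_x(1-q_x)\big)^{\otimes s}+O(t^2). \]
By~(\ref{proj}) and~(\ref{Z}), the diagonal blocks therefore have norm at most $\frac12$. The other blocks are uniformly bounded, and they map lower orders to higher ones. So their norm with respect to $\|\cdot\|$ is $O(\theta)$. We fix $\theta$, which thus depends only on the unperturbed data, so that $\|\partial_{\mathbf j}\Psi_f(X,0)\|\leq\frac23$ for all unperturbed $X$.

The unperturbed strings form a compact set. So by continuity, if $\ell$, then $a$ and $\cU$ are small enough, we have for all $X\in\cX_g$ and $\|\mathbf j\|,\|\mathbf j'\|\leq\ell$:
\begin{equation}\label{psi}
\|\Psi_g(X,\mathbf j)-\Psi_g(X,\mathbf j')\|\leq\tfrac34\|\mathbf j-\mathbf j'\|, \qquad \|\Psi_g(X,0)\|\leq\tfrac14\ell .
\end{equation}
With~(\ref{jet}), this gives $\|j\hat\xi\|\leq\ell$. Hence $\cG(K_0)\subseteq K_0$.

\step{Step 4: existence.}

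Fix $g\in\cU$. To get a compact set, we use the classical device of an invariant modulus of continuity. By~(\ref{K0}) and~(\ref{rho}), there is a function $\beta(t)=ct^\alpha$, independent of $\xi\in K_0$, such that
\[ |X(x)-X(x')|\leq\beta(|x-x'|), \quad x,x'\in L, \]
for the maximum norm on strings. The constant $c$ may depend on $a$, which takes care of the pairs that are not close. Let
\[ \omega_0(t)=\sup\big\{\|\Psi_g(X,\mathbf j)-\Psi_g(X',\mathbf j)\| \;:\; X,X'\in\cX_g,\ |X-X'|\leq t,\ \|\mathbf j\|\leq\ell\big\}. \]
By compactness, $\omega_0$ is bounded, non-decreasing, and tends to $0$ with $t$. The same is then true of
\[ \omega=\sum_{n\geq0}\big(\tfrac34\big)^n\,\omega_0\circ\beta^{n+1}, \]
where $\beta^{n+1}$ denotes an iterate. Moreover $\omega=\omega_0\circ\beta+\frac34\,\omega\circ\beta$. Put
\[ K=\big\{\xi\in K_0 \;:\; \|j\xi(x)-j\xi(x')\|\leq\omega(|x-x'|)\ \text{ for all } x,x'\in L\big\}. \]
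If $\xi\in K$ and $t=|x-x'|$, then~(\ref{jet}) and~(\ref{psi}) give
\[ \|j\hat\xi(x)-j\hat\xi(x')\|\leq\omega_0(\beta(t))+\tfrac34\,\omega(\beta(t))=\omega(t). \]
So $\cG(K)\subseteq K$.

The set $K$ contains $0$ and is convex. It is compact in $C^r(\cL,\R^{2m})$ by the Arzel\`a--Ascoli theorem, and in particular its topology is that of uniform convergence. For this topology, $F$ depends continuously on $\xi$. So do its iterates, since the homeomorphisms of $L$ form a topological group. Thus $\cG$ is continuous on $K$, and by Theorem~\ref{schauder} it has a fixed point $\xi=(\eta,v)$.

The map $h(x)=x+v(x)$ belongs to $C^r(\cL,M)$, is $\alpha$-H\"older and satisfies~(\ref{conj}). Since $\ell$ and $a$ can be taken arbitrarily small, $h$ is as close to the inclusion as we wish, and in particular it is an immersion on each leaf. Likewise, $F(x)$ is as close to $f(x)$ along its leaf as we wish.

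\step{Step 5: injectivity.}

Let $\lambda\geq1$ be a Lipschitz constant on $M$ for all the maps $g^k$, with $|k|\leq R$ and $g$ near $f$. Take $x,x'\in L$ and put $t=|h(x)-h(x')|$. We keep the notation $\Delta_k$, $d_k$ of Step~2. By~(\ref{conj}), $h(x_k)=g^k(h(x))$, so
\begin{equation}\label{shadow}
|h(x_k)-h(x'_k)|\leq\lambda t, \qquad |\Delta_k|\leq\lambda t+d_k/\kappa, \quad |k|\leq R.
\end{equation}
We claim that, if $a$ and $\cU$ were chosen small enough,
\begin{equation}\label{half}
d_0\leq\tfrac12\max_kd_k+2t .
\end{equation}
If $t>a$, this holds because $d_0\leq2a$. If $t\leq a$, then $|x-x'|\leq a+2a/\kappa\leq\sqrt a$, so the pair is close. Since $\hat\xi=\xi$, inequalities~(\ref{Z}), (\ref{basic}) and~(\ref{shadow}) give $d_0\leq(\frac14+o(1))\max_kd_k+o(1)\,t$, which proves the claim.

For $t\geq0$, let
\[ \mu(t)=\sup\big\{|\xi(x)-\xi(x')| \;:\; x,x'\in L,\ |h(x)-h(x')|\leq t\big\}. \]
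Then $\mu\leq2a$, and $\mu(t)\leq\frac12\mu(\lambda t)+2t$ by~(\ref{shadow}) and~(\ref{half}). By induction,
\[ \mu(t)\leq2^{1-n}a+4\lambda^nt, \quad n\geq0. \]
Hence $\mu(0)=0$. For $0<t\leq1$, choosing $n$ with $(2\lambda)^{-n-1}<t\leq(2\lambda)^{-n}$ gives $\mu(t)\leq Ct^\gamma$, where $\gamma=\log2/\log(2\lambda)$. Since
\[ |x-x'|\leq|h(x)-h(x')|+\kappa^{-1}\mu\big(|h(x)-h(x')|\big), \]
the map $h$ is injective and its inverse is $\gamma$-H\"older. So $h$ is a bi-H\"older embedding, and $\cL$ is $C^r$-persistent.

Finally, let $L=M$. Then $h$ sends each component of $M$ into itself. Its image is compact, and it is open by invariance of domain. So $h(M)=M$.
\end{proof}

\paraga \begin{proof}[Proof of Theorem~\ref{thmbundle}]
The fibres of $\pi$ form a transversally smooth $C^r$-lamination of $M$, preserved by $f$. The non-wandering set of $f$ is contained in $\pi^{-1}(\Omega(f_B))$, so $f$ is $r$-normally hyperbolic on it.

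Let $x\in M$ and $b=\pi(x)$, and choose $c,c'\in\Omega(f_B)$ with $b\in W^s(c)\cap W^u(c')$. The map $D\pi$ identifies $N_x$ with $T_bB$, with uniformly comparable norms, and it conjugates the action of $Df$ on $N$ to $Df_B$. Vectors tangent to a stable manifold tend to zero under forward iteration, so $T_bW^s(c)\subseteq S_x$. In the same way, $T_bW^u(c')\subseteq U_x$. The strong transversality condition therefore gives~(\ref{trans}).

Thus $f$ is $r$-normally AS, and Theorem~\ref{thmlam} applies with $L=M$. As $F(x)$ lies in the fibre of $f(x)$, we have $\pi\circ F=f_B\circ\pi$. Together with $g\circ h=h\circ F$, this gives $\pi_g\circ g=f_B\circ\pi_g$.
\end{proof}

\end{document}
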